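\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Wak}{\mathbb{W}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\bo}{\mathfrak{b}}
\newcommand{\K}{\mathbf{k}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Bt}{B^{\mathrm{top}}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Com}{\operatorname{Com}}

\title{Cosets from a deformed free field realization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
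Creutzig and Nakatsuka constructed a family of conformal extensions
$A[\g,\kappa,n]$ of an affine vertex algebra tensored with a principal
$\W$-algebra, and deduced the coset realization of the $\W$-algebras of type
$ADE$. We give direct proofs of both results. The extension is the $\g$-finite
part of a free field algebra, in which one Virasoro vector has been deformed by
a product of screening currents. The coset theorem then follows, at every
irrational level, from a trace computation in a two-dimensional algebra.
\end{abstract}

\maketitle

\section{Motivation and Results}

Let $G$ be a simple algebraic group of adjoint type with Lie algebra $\g$, root
lattice $Q$ and set of dominant weights $Q^+\subset Q$. Write $E_\lambda$ for the
simple $\g$-module of highest weight $\lambda$ and $E_{\lambda^*}$ for its dual.
The algebra
\[
\C[G]\simeq\bigoplus_{\lambda\in Q^+}E_\lambda\otimes E_{\lambda^*}
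\]
can be recovered from a much simpler one. The functions on the big cell are
polynomials and Laurent polynomials, $\g$ acts on them by vector fields, and
$\C[G]$ is the subalgebra on which this action is locally finite. We apply the
same recipe to vertex algebras.

Let $h^\vee$ be the dual Coxeter number and $r^\vee$ the lacity of $\g$. Let
$V^\kappa(\g)$ be the universal affine vertex algebra and $\V^\kappa_\lambda$ its
Weyl modules. Their principal Drinfeld--Sokolov reductions are the $\W$-algebra
$\W^\kappa(\g)$ and its modules $T^\kappa_{\lambda,0}$. A \emph{deformable
family} is a vertex algebra which is defined and free over $\C[\K]$, or over a
localization of it; its member at level $\kappa$ is the specialization
$\K=\kappa$. The following algebras belong to the corner vertex algebras of
$S$-duality \cite{CG}.

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]\label{thm:family}
Let $n\in\Z_{>0}$. There is a deformable family $A[\g,\kappa,n]$, defined over
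$\C[\K]$, whose member at each $\kappa\in\C\setminus\Q$ is a simple conformal
extension of $V^\kappa(\g)\otimes\W^{\kappa^*}(\g)$ with
\begin{equation}\label{eq:dec}
A[\g,\kappa,n]\simeq\bigoplus_{\lambda\in Q^+}
\V^\kappa_\lambda\otimes T^{\kappa^*}_{\lambda^*,0},
\qquad \frac1{\kappa+h^\vee}+\frac1{\kappa^*+h^\vee}=r^\vee n .
\end{equation}
\end{theorem}

Creutzig and Nakatsuka obtain this family from the chiral differential operators
on $G$. They use an integral form of the equivariant $\W$-algebra and its
simplicity, the Feigin--Frenkel and Arakawa--Frenkel dualities \cite{AF}, and the
translation theorem of \cite{ACF}. Another route is to reduce the algebras which
Moriwaki \cite{M} builds from quantum groups and vertex tensor categories. That
route treats one level at a time, see \cite[Remark 7.3]{S}.

Our proof, given in Sections \ref{sec:free} and \ref{sec:proof1}, needs none of
these results. We extend the tensor product of the Wakimoto and Miura
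realizations by a lattice, add the products of the two kinds of screening
currents to the Virasoro vector of the $\W$-algebra, and take the $\g$-finite
part. Each step rests on the fact that a non-zero rational multiple of
$1/(\kappa+h^\vee)$ is not an integer. In particular, simplicity comes from this
fact and the residue theorem.

The closest earlier construction is that of I.~Frenkel and Styrkas \cite{FS}, who
give explicit Fock space formulas of this kind for $\g=\mathfrak{sl}_2$ and
$n=0$. Cutting a lattice vertex algebra down to a part on which $\g$ acts
integrably is an idea of Feigin and Tipunin \cite{FT}. Lifting vectors to
eigenvectors of a triangular operator is a device from \cite[Section 2]{ACF}.

The case $n=1$ contains the coset construction of Goddard, Kent and Olive
\cite{GKO} and its extension to type $ADE$. Let $L_1(\g)$ be the simple affine
vertex algebra of level one.

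\begin{theorem}[cf.\ {\cite[Theorem 1.3]{CN}}]\label{thm:GKO}
Let $\g$ be of type $ADE$ and $\kappa\in\C\setminus\Q$. Every simple conformal
extension of $V^\kappa(\g)\otimes\W^{\kappa^*}(\g)$ of the form \eqref{eq:dec}
with $n=1$ is isomorphic to $V^{\kappa-1}(\g)\otimes L_1(\g)$, with
$V^\kappa(\g)$ acting diagonally. In particular,
\[
A[\g,\kappa,1]\simeq V^{\kappa-1}(\g)\otimes L_1(\g),\qquad
\Com\bigl(V^\kappa(\g),V^{\kappa-1}(\g)\otimes L_1(\g)\bigr)
\simeq\W^{\kappa^*}(\g).
\]
\end{theorem}

The coset was first identified by Arakawa, Creutzig and Linshaw \cite{ACL}, and
other proofs in types $A$ and $D$ are in \cite{CL1,CL2}. The first isomorphism is
proved in \cite{CN} for generic irrational $\kappa$. The statement above applies
to their algebra as well as to ours. In Section \ref{sec:proof2} we keep their
idea of studying the currents and a quadratic relation among them. A trace
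computation replaces their treatment of the Takiff algebra, and neither a base
change nor the Kac--Wakimoto character identity is needed.

\section{The deformed free field realization}\label{sec:free}

Fix $\kappa\in\C\setminus\Q$ and put $N=r^\vee n$, $\psi=\kappa+h^\vee$ and
$\bar\psi=\kappa^*+h^\vee$. Then $\psi,\bar\psi\notin\Q$ and
$1/\psi+1/\bar\psi=N$. We abbreviate $V=V^\kappa(\g)$, $\W=\W^{\kappa^*}(\g)$,
$\V_\lambda=\V^\kappa_\lambda$ and $T_\lambda=T^{\kappa^*}_{\lambda,0}$. Let
$\bo=\h\oplus\n$ be a Borel subalgebra, $\alpha_i$ the simple roots and $\theta$
the highest root, with $(\theta,\theta)=2$. We give $Q$ the dominance order and
set
\[
c(\mu)=\tfrac12(\mu,\mu+2\rho)\in\Q,\qquad \hgt\mu=(\mu,\rho^\vee)\in\Z ,
\]
where $\rho,\rho^\vee$ are the Weyl vector and covector. The word \emph{weight}
on its own refers to $\h$. The translation operator is $\partial$.

\subsection{Standard facts}

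Besides the cohomology used in Lemma \ref{lem:split}, we quote the following.

\smallskip\noindent
\textbf{(F1)} \emph{Wakimoto modules} \cite[Sections 5 and 8]{Fr}.
Let $M$ be the $\beta\gamma$-system with generators $a_\alpha,a^*_\alpha$, for
$\alpha$ a positive root, of weights $\alpha,-\alpha$ and conformal weights
$1,0$. Let $\pi_\mu$ be the Fock modules of the Heisenberg algebra of $\h$ at
level $\psi$, with currents $b$, and put $\Wak_\mu=M\otimes\pi_\mu$. Then
$V\subset\Wak_0$, and the Sugawara vector $\omega$, with modes $L_m$, is a
conformal vector of $\Wak_0$. The lowest eigenvalue of $L_0$ on $\Wak_\mu$ is
$c(\mu)/\psi$. Its eigenspace $\C[a^*_\alpha]|\mu\rangle$ is the dual Verma module
over $\g$.

The currents of $\n\subset V$ lie in $M$. They commute with a second affine
vertex algebra $V(\n)\subset M$, generated by currents $e_i^R$ of weight
$\alpha_i$, and $M=V(\n)\otimes\C[\partial^ka^*_\alpha]$ as a vector space. The
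last factor is the ring of functions on the group of $\n[\![t]\!]$, so
$M^{\n[t]}=V(\n)$. The screening current
$s_i=e_i^R\otimes|{-\alpha_i}\rangle$ is $\bo[t]$-invariant and primary of
conformal weight one, and its residue $s_{i(0)}\colon\Wak_0\to\Wak_{-\alpha_i}$
kills $V$.

\smallskip\noindent
\textbf{(F2)} \emph{The Miura map} \cite[Theorem 2.3 and Section 3]{AF}.
Let $\bar\pi_\mu$ be the Fock modules at level $\bar\psi$, with currents
$\bar b$, and put $\bar s_i=|{-\alpha_i}\rangle\in\bar\pi_{-\alpha_i}$. Then
$\W=\bigcap_i\ker\bar s_{i(0)}\subset\bar\pi_0$. The conformal vector
$\bar\omega$ of $\W$, with modes $\bar L_m$, is a conformal vector of
$\bar\pi_0$, and the lowest eigenvalue of $\bar L_0$ on $\bar\pi_\mu$ is
$c(\mu)/\bar\psi-\hgt\mu$. For dominant $\lambda$, the module $T_\lambda$ is simple
and is the $\W$-submodule of $\bar\pi_\lambda$ generated by $|\lambda\rangle$.
(The duality theorem of \cite{AF} is not used.)

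\smallskip\noindent
\textbf{(F3)} \emph{Complete reducibility} \cite{KL}.
At irrational level the Weyl modules are simple, and a smooth $\hat\g$-module on
which $\g$ acts locally finitely and $t\g[t]$ locally nilpotently is a direct sum
of them.

\smallskip\noindent
\textbf{(F4)} \emph{Invariant forms} \cite{Li}.
Let $A=\bigoplus_{\Delta\ge0}A_\Delta$ be a vertex operator algebra such that
$A_0=\C\vac$ and $A_1$ consists of primary vectors. Then $A$ has a symmetric
invariant bilinear form with $(\vac,\vac)=1$. It is non-degenerate if and only if
$A$ is simple.

\subsection{The free field algebra}

The currents $b/\psi+\bar b/\bar\psi$ have level $N$. They commute with the
Heisenberg algebra $\pi'$ generated by the currents $b-\bar b$, whose level is
$N\psi\bar\psi\neq0$. Since the lattice $\sqrt NQ$ is even,
\begin{equation}\label{eq:B}
B=\bigoplus_{\mu\in Q}B_\mu=M\otimes V_{\sqrt NQ}\otimes\pi',
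\qquad B_\mu=\Wak_\mu\otimes\bar\pi_\mu,
\end{equation}
is a simple vertex algebra with conformal vector $\omega+\bar\omega$. We write
$e^\mu=|\mu\rangle\otimes|\mu\rangle$. The lowest conformal weight of $B_\mu$ is
the integer
\begin{equation}\label{eq:h}
h(\mu)=Nc(\mu)-\hgt\mu=\tfrac N2(\mu,\mu)+(\mu,N\rho-\rho^\vee).
\end{equation}
Hence each conformal weight occurs in only finitely many $B_\mu$. The
\emph{pieces} of $B$, meaning the subspaces of fixed weight and conformal weight,
are therefore finite-dimensional. Put
\[
I^k=\bigoplus_{\mu\le0,\ \hgt\mu\le-k}B_\mu,\qquad
C=B^{\bo[t]}=\bigoplus_\mu C_\mu,\qquad
F=\sum_is_i\otimes\bar s_i\in C\cap I^1 .
\]
Both $C$ and $I^0$ are vertex subalgebras, and the $I^k$ are ideals of $I^0$.
The modes of a vector in $v+I^1$, where $v\in B_0$, are \emph{triangular}: they
preserve each $B_{\le\mu}=\bigoplus_{\nu\le\mu}B_\nu$ and act on
$B_{\le\mu}/B_{<\mu}$ as the modes of $v$.

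\begin{lemma}\label{lem:spec}
Let $\mu<0$, and consider the eigenvalues of $\bar L_0$ on $B_\mu$ and of $L_0$
on $C_\mu$. If $c(\mu)\ne0$, they are irrational. If $c(\mu)=0$, they are
positive integers, and they are at least $2$ unless $-\mu$ is a simple root.
\end{lemma}

\begin{proof}
Only the case of $L_0$ with $c(\mu)=0$ is not immediate. By (F1), the $M$-factor
of a vector of $C_\mu$ lies in $V(\n)$ and has weight $-\mu$. So its conformal
weight is positive, and equals one only if $\beta=-\mu$ is a root. In that case
$c(\mu)=0$ means $(\rho,\beta^\vee)=1$, so $\beta$ is simple.
\end{proof}

\subsection{The deformed action}

We use a Whitehead lemma for the centerless Virasoro conformal algebra
$\mathrm{Vir}$.

\begin{lemma}\label{lem:split}
Let $U$ be a conformal $\mathrm{Vir}$-module on which $L_0-m$ is invertible for
all $m\in\Z$. Then every abelian extension of $\mathrm{Vir}$ by $U$ splits.
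\end{lemma}

\begin{proof}
By \cite[Proposition 2.1, Theorems 3.1 and 6.1]{BKV}, these extensions are
classified by $H^2(D/\partial D)$. Here $D$ is the Chevalley--Eilenberg complex of
$\bigoplus_{m\ge-1}\C L_m$ whose $q$-cochains are the skew polynomials in $q$
variables with coefficients in $U$, and $\partial$ is a chain map which is
injective in positive degrees. On the $q$-cochains of polynomial degree $d$, the
element $L_0$ acts by $L_0+d-q$. This action is invertible, and it is
null-homotopic by Cartan's formula. So $D$ is acyclic and $H^2(D/\partial D)=0$.
\end{proof}

\begin{proposition}\label{prop:vir}
There is a Virasoro vector $\bar\tau\in C$ of conformal weight two with
$\bar\tau\in\bar\omega+F+I^2$.
\end{proposition}

\begin{proof}
Write $[\cdot\,{}_\zeta\,\cdot]$ for the conformal bracket. We solve
$[\bar\tau_\zeta\bar\tau]\equiv(\partial+2\zeta)\bar\tau$ modulo $\C\vac+I^k$ by
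induction on $k\ge2$. We have $[\bar\omega_\zeta F]=(\bar L_{-1}+\zeta)F$, so
skew-symmetry gives
$[\bar\omega_\zeta F]+[F_\zeta\bar\omega]=(\partial+2\zeta)F$. Thus
$\bar\omega+F$ is a solution for $k=2$.

Given a solution for $k$, its error modulo $\C\vac+I^{k+1}$ has coefficients of
conformal weight at most $3$ in the spaces $C_\mu$ with $\mu<0$ and
$\hgt\mu=-k$. If $c(\mu)=0$, then $C_\mu$ starts in conformal weight at least $4$
by Lemma \ref{lem:spec}. Hence the error defines an abelian extension of
$\mathrm{Vir}$ by the sum $U$ of those $C_\mu$ with $c(\mu)\neq0$, where
$\mathrm{Vir}$ acts through $\bar\omega$. It splits by Lemmas \ref{lem:spec} and
\ref{lem:split}. So the error is removed by adding a vector of $U$ to $\bar\tau$,
and by homogeneity we may take this vector of conformal weight two. The process
stops, since $I^k$ has no vectors of conformal weight at most $3$ for large $k$.
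\end{proof}

This one vector determines a deformation of the whole embedding
$V\otimes\W\subset B_0$.

\begin{proposition}\label{prop:Phi}
There is a graded vertex algebra homomorphism $\Phi\colon V\otimes\W\to B$ with
$\Phi(v)\in v+I^1$, which fixes the currents of $\bo$ and sends $\bar\omega$ to
$\bar\tau$. Moreover $\Com(\Phi(V),B)=\Phi(\W)$.
\end{proposition}

\begin{proof}
We use the following remark twice. If a derivation $\delta$ satisfies
$\delta a=\partial a$ and $\delta v=0$, then
$\delta(a_{(m)}v)=-ma_{(m-1)}v$, so $a$ and $v$ commute by descending induction
on $m$.

Let $\bar\cL_m$ be the modes of $\bar\tau$. By Lemma \ref{lem:spec} and
triangularity, $\bar\cL_0$ is invertible on $I^1$ and $\bar\cL_0-1$ is invertible
on $I^2$. So each $v\in\Wak_0$ has a unique lift $\Phi(v)\in v+I^1$ killed by
$\bar\cL_0$. From $Y(\bar s_i,z)|0\rangle=e^{z\bar L_{-1}}\bar s_i$ we get
$F_{(m)}v=\sum_{i}\sum_{k\ge0}s_{i(m+k)}v\otimes\bar L_{-1}^k\bar s_i/k!$.
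Therefore, modulo $I^2$,
\begin{equation}\label{eq:first}
\Phi(v)\equiv v-\sum_i\sum_{k\ge0}s_{i(k+1)}v\otimes
\frac{\bar L_{-1}^k\bar s_i}{(k+1)!},\qquad
\bar\cL_{-1}\Phi(v)\equiv\sum_is_{i(0)}v\otimes\bar s_i .
\end{equation}
The vector $\bar\cL_{-1}\Phi(v)$ is killed by $\bar\cL_0-1$, so it is zero if and
only if all $s_{i(0)}v$ are zero. Thus $\Phi(V)$ commutes with $\bar\tau$. By the
uniqueness of lifts, $\Phi$ is a graded homomorphism on $V$. It fixes the
currents of $\bo$, because these commute with $\bar\tau\in C$.

Now exchange the two tensor factors. The new Sugawara vector $\tau=\Phi(\omega)$
lies in $\omega-F+I^2$ by \eqref{eq:first}. Its modes $\cL_0,\cL_{-1}$ normalize
$\bo[t]$ and so preserve $C$. By Lemma \ref{lem:spec}, the argument above applies
inside $C$: each $w\in\bar\pi_0$ has a unique lift $\Phi(w)\in w+C\cap I^1$ killed
by $\cL_0$, and $\cL_{-1}\Phi(w)=0$ if and only if all $\bar s_{i(0)}w$ are zero.
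So $\Phi(w)$ commutes with $\Phi(V)$ if and only if $w\in\W$. By uniqueness again,
$\Phi$ is a graded homomorphism on $\W$ and $\Phi(\bar\omega)=\bar\tau$.

Finally, a vector of $\Com(\Phi(V),B)$ lies in $C$ and is killed by $\cL_0$ and
$\cL_{-1}$. Its non-zero components with $\mu$ maximal are killed by $L_{-1}$, so
they lie in $|0\rangle\otimes\bar\pi_0$. Hence it is one of the lifts $\Phi(w)$.
\end{proof}

From now on $V\otimes\W$, and so $\hat\g$, acts on $B$ through $\Phi$. This does
not change the weights.

\subsection{Primary vectors}

By triangularity, the eigenvalues of $\cL_0$ on $B$ have the form
$c(\mu)/\psi+d$ with $d\in\Z_{\ge0}$. As $\psi\notin\Q$, the eigenvalue determines
$d$. Let $\Bt$ be the sum of the generalized eigenspaces with $d=0$, and let
$p\colon B\to\Bt$ be the spectral projection. Then $\Bt$ is a graded
$\g$-submodule, and
\begin{equation}\label{eq:top}
x_{(k)}\Bt=0,\qquad p\circ x_{(-k)}=0\qquad(x\in\g,\ k>0).
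\end{equation}
The next lemma is the purpose of the deformation by $F$.

\begin{lemma}\label{lem:gen}
The vertex algebra $B$ is generated by $\Bt$.
\end{lemma}

\begin{proof}
Call the sum of the components of largest $\hgt\mu$ the leading part of a vector.
The leading parts of the vectors in the subalgebra generated by $\Bt$ span a
vertex subalgebra $B'$. Since the pieces are finite-dimensional, it suffices to
show that $B'=B$.

Each of $v=a^*_\alpha,\ \bar b,\ e^\mu$ is the leading part of $p(v)$, and so lies
in $B'$. Moreover $p(\bar b)\in\bar b+I^2$, because $B_{-\alpha_i}$ has no non-zero
vector of weight zero and conformal weight one. Write $\bar\omega$ in terms of the
currents $\bar b$ and replace each $\bar b$ by $p(\bar b)$. The result lies in
$\bar\omega+I^2$, and subtracting it from $\bar\tau\in\Bt$ shows that $F\in B'$.
The zero modes of the $\bar b$ separate the summands $e_i^R\otimes e^{-\alpha_i}$
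of $F$, and a mode of $e^{\alpha_i}$ then gives $e_i^R\in B'$. The vectors
$a^*_\alpha,\ e_i^R,\ \bar b,\ e^\mu$ generate $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:family}}\label{sec:proof1}

\subsection{The $\g$-finite part}

Define
\[
A=\{v\in B\mid \dim U(\g)v<\infty\}.
\]
Since $\g$ acts by derivations, $A$ is a graded vertex subalgebra containing
$V\otimes\W$. By (F3),
$A=\bigoplus_{\lambda\in Q^+}\V_\lambda\otimes X_\lambda$, where $X_\lambda$ is
the $\W$-module of singular vectors of weight $\lambda$ in $A$. Proposition
\ref{prop:Phi} gives $X_0=\W$.

\begin{lemma}\label{lem:mult}
We have $X_\lambda\subset B_{\le\lambda}$. The projection to $B_\lambda$ embeds
the $\W$-module $X_\lambda$ in $|\lambda\rangle\otimes\bar\pi_\lambda$, and the
image contains $T_\lambda$.
\end{lemma}

\begin{proof}
Let $v_\mu$ be a non-zero component of $v\in X_\lambda$ with $\mu$ maximal. It is
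singular of weight $\lambda$ for the undeformed action, so its $L_0$-eigenvalue is
$c(\lambda)/\psi$. As $\psi\notin\Q$, it lies in
$\C[a^*_\alpha]|\mu\rangle\otimes\bar\pi_\mu$. The only $\n$-invariant line in a
dual Verma module is the highest one. So $\mu=\lambda$ and
$v_\mu\in|\lambda\rangle\otimes\bar\pi_\lambda$, which gives the embedding.

Next, among the vectors of conformal weight $h(\lambda)$ in $B_{\le\lambda}$, take
the generalized $\cL_0$-eigenspace for $c(\lambda)/\psi$. No $\mu<\lambda$
contributes to it, since $c(\mu)=c(\lambda)$ forces $h(\mu)>h(\lambda)$ by
\eqref{eq:h}. So this $\g$-submodule of $\Bt$ projects isomorphically onto the
dual Verma module $\C[a^*_\alpha]e^\lambda$, in which $e^\lambda$ generates
$E_\lambda$. Hence $e^\lambda$ lifts to $X_\lambda$, and (F2) applies.
\end{proof}

The operators $L_m+\bar L_m-\cL_m-\bar\cL_m$ for $m=-1,0$ commute with $\hat\g$ and
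map $B_{\le\lambda}$ into $B_{<\lambda}$. By the lemma they vanish on each
$X_\lambda$, and so on $A$. Thus $\tau+\bar\tau$ is a conformal vector of $A$ for
the given grading.

Since $(\alpha_i,N\rho-\rho^\vee)\ge n-1\ge0$, we have $h(\lambda)>0$ for
$0\ne\lambda\in Q^+$. By the lemma, the conformal weight spaces $A_\Delta$ are
finite-dimensional, they vanish for $\Delta<0$, and $A_0=\C\vac$. The Virasoro
modes preserve each $\V_\lambda\otimes X_\lambda$, so $A_1$ consists of primary
vectors. Hence $A$ has the invariant form of (F4).

\subsection{Non-degeneracy}

We need a form of the classical Fuchs relation.

\begin{lemma}\label{lem:Fuchs}
Let $z_0,\dots,z_m\in\C$ be distinct. Let $\Omega_0,\dots,\Omega_m$ be operators on
a finite-dimensional space $H$, such that each $\Omega_j$ and $\sum_j\Omega_j$ have
rational eigenvalues. If a $\C(z)$-subspace $K\subset H\otimes\C(z)$ is stable
under $\nabla=\partial_z-\frac1\psi\sum_j\frac{\Omega_j}{z-z_j}$, then it is
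spanned by constant vectors.
\end{lemma}

\begin{proof}
After passing to an exterior power of $H$, we may assume that $K$ is a line. It is
spanned by a polynomial vector $P(z)$ without zeros, of degree $d$ say, and
$\nabla P=rP$ with $r\in\C(z)$. The function $r$ is regular on $\C$ except for at
most simple poles at the $z_j$, where its residues are eigenvalues of
$-\Omega_j/\psi$. At infinity, $r=(d-a/\psi)z^{-1}+O(z^{-2})$ for an eigenvalue
$a$ of $\sum_j\Omega_j$. The residue theorem gives $d\in\psi^{-1}\Q$, so $d=0$.
\end{proof}

\begin{proposition}\label{prop:pair}
Let $X\subset X_\lambda$ and $X'\subset X_{\lambda^*}$ be non-zero $\W$-submodules.
Then $\V_\lambda\otimes X$ is not orthogonal to $\V_{\lambda^*}\otimes X'$.
\end{proposition}

\begin{proof}
Suppose it is. The products $v_{(k)}v'$, with $v\in\V_\lambda\otimes X$ and
$v'\in\V_{\lambda^*}\otimes X'$, span a $V\otimes\W$-submodule $J\subset A$. By
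invariance of the form, $J$ is orthogonal to $\vac$. As $X_0=\W$ is simple, $J$ is
a direct sum of graded copies of modules $\V_\sigma$ with $\sigma\ne0$. For
non-zero homogeneous $u\in X$ and $u'\in X'$ put
\[
G_{u,u'}(z)\colon E_\lambda\otimes E_{\lambda^*}\to J(\!(z)\!),\qquad
v\otimes v'\mapsto Y(v\otimes u,z)(v'\otimes u').
\]
Let $\xi\in E_\lambda\otimes E_{\lambda^*}$ be a non-zero invariant. We show that
$G_{u,u'}(z)\xi=0$, and then that this is impossible.

\smallskip\noindent
\emph{Step 1: the Knizhnik--Zamolodchikov equation.}
Choose a functional $\ell=\ell\circ p$ on $B$ with $\ell(\vac)=1$, supported on the
piece containing $\vac$. Fix conformal weight spaces $U_1,\dots,U_m$ of $\Bt$ and
distinct points $z_0=0,z_1,\dots,z_m$. Put $U=U_1\otimes\dots\otimes U_m$ and
\[
\Lambda(v\otimes y_1\otimes\dots\otimes y_m)
=\ell\bigl(Y(y_1,z_1)\cdots Y(y_m,z_m)v\bigr)\qquad(v\in B,\ y_j\in U_j),
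\]
where the right side is evaluated as a rational function. By \eqref{eq:top},
\begin{equation}\label{eq:Ward}
\Lambda(x_{(-k)}v\otimes y)=-\sum_{j=1}^m z_j^{-k}\Lambda(v\otimes x^{(j)}y)
\qquad(x\in\g,\ k>0,\ y\in U),
\end{equation}
where $x^{(j)}$ acts on $U_j$.

Let $H$ be the zero weight space of $E_\lambda\otimes E_{\lambda^*}\otimes U$. Let
$\Omega_j$ be the Casimir tensor acting on $E_\lambda\otimes U_j$ for $j\ge1$, and
on $E_\lambda\otimes E_{\lambda^*}$ for $j=0$. All these modules have
finite-dimensional weight spaces, with weights in $Q$ and bounded above. So
$\dim H<\infty$, and the Casimir operator has rational eigenvalues on any tensor
product of them. Each $\Omega_j$, and also $\sum_j\Omega_j$, is a rational
combination of three commuting Casimir operators, and so has rational eigenvalues.

Write $G=G_{u,u'}$, and define $G'$ like $G$ with $\cL_{-1}v$ in place of $v$. For
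a $\hat\g$-linear map $q\colon J\to J$, regard $\Lambda qG$ and $\Lambda qG'$ as
elements of $H^*(\!(z)\!)$. If $x^a$ is an orthonormal basis of $\g$, the Sugawara
formula gives
\[
\psi\,G'(v\otimes v')=\sum_a\Bigl(z^{-1}G(x^av\otimes x^av')
+\sum_{k\ge1}z^{k-1}x^a_{(-k)}G(x^av\otimes v')\Bigr).
\]
With \eqref{eq:Ward} this yields
\begin{equation}\label{eq:KZ}
\Lambda qG'=\Lambda qG\circ\Omega(z),\qquad
\Omega(z)=\frac1\psi\sum_{j=0}^m\frac{\Omega_j}{z-z_j}.
\end{equation}
The correlation functions $\Lambda G_{u,u'}$ are rational in $z$. Let $K$ be their
$\C(z)$-span as $u,u'$ vary. Since
$G'=\partial_zG_{u,u'}-G_{\bar\cL_{-1}u,u'}$, equation \eqref{eq:KZ} with $q=1$
shows that $K$ is stable under $f\mapsto\partial_zf-f\circ\Omega(z)$. By Lemma
\ref{lem:Fuchs}, $K$ is spanned by constant functionals.

\smallskip\noindent
\emph{Step 2: $K$ annihilates $\xi$.}
Put $\Theta(z)=z\Omega(z)+2c(\lambda)/\psi$. It is regular at $0$, and $\Theta(0)$
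acts by $c(\nu)/\psi$ on a summand $E_\nu\subset E_\lambda\otimes E_{\lambda^*}$.
So $\Theta(0)$ kills $\xi$, and $k+\Theta(0)$ is invertible for all $k\geq1$. For
$y\in U$ of weight zero we can therefore solve
\[
z\partial_z\eta=-\Theta(z)\eta,\qquad \eta\in H[\![z]\!],\quad\eta(0)=\xi\otimes y .
\]
Let $q$ be the projection onto one of the graded summands $\V_\sigma$ of $J$. On
this summand $\cL_0$ differs from the conformal weight by a constant. Hence
$\cL_0qG=(z\partial_z+\gamma)qG$ with $\gamma\in c(\sigma)/\psi+\Z$, and
$\gamma\notin\Z$ because $\sigma\neq0$. The commutator formula gives
$\cL_0G=zG'+(2c(\lambda)/\psi)G$, so \eqref{eq:KZ} becomes
\[
(z\partial_z+\gamma)\Lambda qG=\Lambda qG\circ\Theta(z).
\]
Thus the Laurent series $(\Lambda qG)(\eta)$ is killed by $z\partial_z+\gamma$, and
so it is zero. Summing over the summands of $J$, we find that $K$ annihilates
$\eta(z)$. Being spanned by constants, $K$ annihilates $\eta(0)=\xi\otimes y$.

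\smallskip\noindent
\emph{Step 3: the contradiction.}
We have shown that $\Lambda(G(z)\xi\otimes y)=0$ for $y$ of weight zero, and for
other weights this is automatic. It holds for all $m$, $U_j$ and $z_j$. By Lemma
\ref{lem:gen}, $\ell$ vanishes on the $B$-submodule generated by the coefficients
of $G(z)\xi$. As $B$ is simple and $\ell\neq0$, we get $G(z)\xi=0$.

This is a relation $\sum_aY(v_a,z)v_a'=0$ in which the $v_a$ are non-zero and the
$v'_a$ are linearly independent. We exclude it as in \cite{DM}. For $w\in B$,
locality shows that $\sum_aY(v_a,z)Y(w,z')v'_a$ is killed by a power of $z-z'$. It
lies in $B(\!(z)\!)(\!(z')\!)$, so it is zero. Hence the relation persists when one
mode is applied to all the $v'_a$. Since $B$ is a simple $B$-module of countable
dimension, the density theorem lets us replace $(v'_a)$ by $(\vac,0,\dots,0)$. Then
$v_1=0$, a contradiction.
\end{proof}

\subsection{End of the proof}

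Let $A'=\bigoplus_\lambda\V_\lambda\otimes T_\lambda\subset A$ be the submodule given
by Lemma \ref{lem:mult}. Its orthogonal complement is a $V\otimes\W$-submodule of
$A$, so it is zero by Proposition \ref{prop:pair}. As the $A_\Delta$ are
finite-dimensional, $A'=A$ and the form is non-degenerate. So $A$ is simple.
Composing the embedding of $V$ with the Chevalley involution turns $\V_\lambda$
into $\V_{\lambda^*}$ and gives \eqref{eq:dec}.

It remains to vary the level. Let $R=\C[\K][(\K-a)^{-1}\mid a\in\Q]$. This is a
principal ideal domain whose maximal ideals are the irrational levels. The algebra
$B$ has an evident form $B_R$, with pieces free of finite rank. The constructions
of $\bar\tau$ and of $\Phi$ on $V$ only require inverting non-zero scalars of the
form $c(\mu)/\bar\psi+m$ with $m\in\Z$, and these are units of $R$. So we carry them
out once over $R$, and use their specializations at every irrational $\kappa$.

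Let $A_R\subset B_R$ be the vertex subalgebra on which the Chevalley generators
$f_i\in\g$ act locally nilpotently. At an irrational level this condition defines
$A$, since $\bo$ acts locally finitely on $B$. Fix a piece. By \eqref{eq:dec}, its
intersection with $A$ is $\bigcap_i\ker f_i^m$ for all $m\geq m_0$, and neither
$m_0$ nor the dimension depends on $\kappa$. If a matrix over $R$ has the same rank
at all maximal ideals, then its kernel is free and commutes with specialization.
Hence $A_R$ is free and specializes to $A$ at every irrational level.

Finally, rescale the generators of $\pi'$ in \eqref{eq:B} by a unit of $R$, so that
their level is a polynomial in $\K$. This gives a free $\C[\K]$-form of $B_R$. Its
intersection with $A_R$ is a vertex algebra which is free over $\C[\K]$ and
localizes to $A_R$. This is the family $A[\g,\kappa,n]$. \qed

\section{Proof of Theorem \ref{thm:GKO}}\label{sec:proof2}

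Let $\g$ be of type $ADE$, and let $A$ be any extension as in the theorem. By
\eqref{eq:h}, the summand of \eqref{eq:dec} indexed by $\lambda$ starts with one
copy of $E_\lambda$ in conformal weight $(\lambda,\lambda)/2$. So $A_0=\C\vac$, and
$A_1$ consists of two copies of $\g$, which come from $\lambda=0$ and
$\lambda=\theta$ and are primary.

\subsection{The currents}

Write $A_1=\g\otimes S$ with $\dim S=2$, where $\g\otimes1$ consists of the
currents of $V$. The multiplicity of $\g$ in $\g\otimes\g$ is the number of simple
roots not orthogonal to $\theta$. This is one, except in type $A_r$ with $r\ge2$,
where the second copy is symmetric. So the only skew equivariant product on $\g$ is
the bracket, up to a scalar. It follows that $S$ is a commutative algebra with unit
$1$, necessarily associative, such that
\[
(x\otimes r)_{(0)}(y\otimes s)=[x,y]\otimes rs,\qquad
(x\otimes r)_{(1)}(y\otimes s)=(x,y)\,\varphi(rs)\vac .
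\]
Here $\varphi\colon S\to\C$ is linear with $\varphi(1)=\kappa$, and the pairing
$\varphi(rs)$ is non-degenerate by (F4).

Let $e,f$ be root vectors for $\theta,-\theta$ with $(e,f)=1$. The vectors of weight
$2\theta$ in $A_2$ form a plane: $\lambda=0$ and $\lambda=\theta$ contribute one line
each, and $2\theta$ is not a weight of $E_\lambda$ when $(\lambda,\lambda)=4$. Since
$\dim\operatorname{Sym}^2S=3$, there is a non-zero symmetric tensor
$\sum_jr_j\otimes s_j$ with
\begin{equation}\label{eq:rel}
\sum_j(e\otimes r_j)_{(-1)}(e\otimes s_j)=0 .
\end{equation}
Put $\epsilon=\sum_jr_js_j$. Applying $(f\otimes r)_{(1)}$ to \eqref{eq:rel} gives
\begin{equation}\label{eq:eps}
\sum_j\varphi(rr_j)s_j=r\epsilon\qquad(r\in S).
\end{equation}
By non-degeneracy, $\epsilon$ determines the tensor, and in particular
$\epsilon\ne0$. Multiply \eqref{eq:eps} by $s\in S$ and take the trace of both sides
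as linear functions of $r$. We get
\[
\varphi(s\epsilon)=\operatorname{tr}_S(s\epsilon)\qquad(s\in S).
\]
If $\epsilon$ were nilpotent, the pairing would be degenerate. If $\epsilon$ were
invertible, we would have $\kappa=\varphi(1)=2$. So after rescaling, $\epsilon$ is an
idempotent of rank one, and $\varphi(\epsilon)=1$. The tensor is then
$\epsilon\otimes\epsilon$, since this solves \eqref{eq:eps}.

Hence $\g\otimes(1-\epsilon)$ and $\g\otimes\epsilon$ are commuting currents of levels
$\kappa-1$ and $1$, and \eqref{eq:rel} is the defining relation of $L_1(\g)$. We
obtain an embedding of the simple vertex algebra
\begin{equation}\label{eq:emb}
V^{\kappa-1}(\g)\otimes L_1(\g)\hookrightarrow A,
\end{equation}
under which the diagonal currents are those of $V$.

\subsection{Surjectivity}

The currents in $A_1$ are primary of conformal weight one for the conformal vectors
of both sides of \eqref{eq:emb}. So the difference of these two vectors commutes
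with $A_1$. It therefore lies in $\Com(V,A)=\W$, and is a multiple of $\bar\omega$.
But $\bar\omega_{(1)}$ acts by $1-c(\theta)/\psi\neq0$ on the copy of $\g$ coming
from $\lambda=\theta$. So the difference is zero and \eqref{eq:emb} is conformal.

By (F3) and the rationality of $L_1(\g)$, the algebra $A$ is a direct sum of modules
$\V^{\kappa-1}_\mu\otimes L$, with $L$ a simple $L_1(\g)$-module. The conformal
weights of such a summand are integers lying in $c(\mu)/(\psi-1)+\Q$, so $\mu=0$. Its
weights lie in $Q$, so $L=L_1(\g)$. Since $\dim A_0=1$, there is only one summand,
and \eqref{eq:emb} is an isomorphism. The statement on the coset is now the equality
$\Com(V,A)=\W$, which is read off from \eqref{eq:dec}. \qed

\end{document}
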